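# High-Rate Quantization for Reconstruction on Trees: The Exact Cost of Finite Messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary symbol is broadcast down a $d$-ary tree through symmetric channels of correlation $\theta$, and must be recovered by passing messages from the leaves to the root. With real-valued messages, this is possible if and only if $d\theta^2>1$. When each message takes at most $N$ values, the threshold moves to $d\theta^2=1+\tau_N$. Jain, Koehler, Liu and Mossel proved that $\tau_N$ lies between two unspecified powers of $N$. We prove that $N^2\tau_N$ converges to $\sqrt3\pi/2$ for every fixed degree $d$ above an absolute constant. The converse covers arbitrary randomized rules, which may differ from node to node. For every $d\ge2$, the same formula holds within a factor $1-1/d$. The restriction on the degree cannot be dropped: for $d=2$ and $d=4$, quantizers with an arithmetic structure achieve a strictly smaller constant.

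## I. Introduction

Suppose that the leaves of a tree hold corrupted copies of a binary symbol, and that the root must guess this symbol from messages relayed along the edges. This task arises in the inference of ancestral characters in phylogenetics and in the detection of communities in sparse graphs. The optimal procedure is belief propagation, whose messages are real numbers. An implementation has to round them, and the resulting losses compound from level to level.

The standard model is the broadcast process on a $d$-ary tree with edge correlation $\theta$. Kesten and Stigum [1] showed that information about the root survives if $d\theta^2>1$, and Bleher, Ruiz and Zagrebnov [2] showed that it vanishes otherwise. Evans, Kenyon, Peres and Schulman [3] conjectured that no algorithm with a fixed finite message alphabet works all the way to this threshold. Mossel [4] treated symmetric one-bit rules. Jain, Koehler, Liu and Mossel [5] proved the conjecture on $d$-ary trees, for rules depending only on the level. They obtained
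$$N^{-C_d}\le\tau_N\le N^{-c_d}$$
for large $N$, where $\tau_N$ is the shift of the threshold caused by $N$-valued messages and the exponents are unspecified. To our knowledge, these are the best published bounds. Quantized belief propagation has also been used to compute numerical bounds near the threshold [6].

High-rate quantization theory suggests what the exact answer should be. Bennett [7] and Panter and Dite [8] evaluated the mean square error of a fine quantizer, and Gupta and Hero [9] carried out the corresponding analysis for hypothesis tests. Villard and Bianchi [10] extended it to correlated observations. Their key idea is that the divergence lost by a fine quantizer is, to second order, the variance of the score within the cells. This loss can be evaluated on a window which grows slowly with $N$, and then minimized over the density of the cells. Their analysis requires smooth probability densities and a regular sequence of quantizers.

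In this paper, we apply this idea to the tree problem. The score is nearly Gaussian close to the threshold, so one expects each level to lose a fraction $\kappa/N^2$ of the divergence, where $\kappa=\sqrt3\pi/2$ is the Panter–Dite constant of the Gaussian law. However, no smoothness can be assumed here. The input of each quantizer is discrete, and its atoms are chosen by the designer of the previous quantizers. The prediction is in fact false on the binary tree. We prove that it is exact for every sufficiently large fixed degree. The reason is that an arithmetic structure costs more to create at one level than it saves at the next. From [5] we borrow the use of the posterior mean and of the symmetrized divergence, and the derivation of Gaussian behaviour from a bound on the fourth moment.

Section II presents the model, and Section III introduces quantized messages. Section IV states the main result and describes quantizers which attain it. The converse is proved in Section V. Section VI treats the degrees two and four. Three longer proofs are deferred to the appendices.

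### Notation

The variable $G$ is standard Gaussian, with density $\varphi$. We write $\psi_X(t)=\mathbb E e^{itX}$, and $\Rightarrow$ for convergence in law. Positive constants $c,C$ may change from line to line and never depend on $N$ or on the height of the tree. They may depend on $d$, except in Appendices B and C, where they are absolute.

We fix a centered variable $\xi$ of finite variance such that $\psi_\xi$ is smooth and supported in $[-1,1]$. For instance, take for $\psi_\xi$ the normalized self-convolution of a smooth even bump. The variable $\xi$ is independent of all other variables.

## II. Reconstruction with Perfect Messages

### A. Observation Model

Consider the complete $d$-ary tree of height $n$, where $d\ge2$ and the leaves have height $0$. Each node $v$ carries a spin $\sigma_v\in\{\pm1\}$. The root spin is uniform. Each child independently copies the spin of its parent with probability $(1+\theta)/2$ and flips it otherwise, where $0<\theta<1$. We set
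$$\tau=d\theta^2-1 .$$

### B. Likelihood Ratio Test

Let $Z$ be a finite-valued randomized function of the leaf spins below $v$, and let $m=\mathbb E[\sigma_v|Z]$. Given $\sigma_v=\pm1$, the law of $Z$ has density $1\pm m$ with respect to its unconditional law. The likelihood ratio test thus succeeds with probability $(1+\mathbb E|m|)/2$. Define
$$x=\mathbb E m^2,\qquad \mu=\mathbb E m^4,\qquad J=\mathbb E j(m),\qquad j(y)=y\operatorname{artanh}y=\sum_{k\ge1}\frac{y^{2k}}{2k-1}.$$
The quantity $4J$ is the symmetrized Kullback–Leibler divergence between the two conditional laws.

Observations $Z_1,\dots,Z_d$ made at the children of a node are independent given the spin of that node. Its posterior mean given $Z_i$ is $\theta m_i$. Its posterior mean $\hat m$ given all of them therefore satisfies
$$\hat m=\tanh\sum_i\operatorname{artanh}(\theta m_i),\qquad \mathbb E j(\hat m)=\sum_i\mathbb E j(\theta m_i).\tag{1}$$
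The power series shows that $j(y)-y^2$ is convex and that
$$j(\theta y)\le\theta^2j(y)-\tfrac13\theta^2(1-\theta^2)y^4 .\tag{2}$$

## III. Quantization

### A. Definitions

An *$N$-point algorithm* assigns to each node $v$ a message $Z_v$ with at most $N$ values. At a leaf, $Z_v$ is a randomized function of the spin. Elsewhere, it is a randomized function of the messages of the children. The rules may depend on the node and on $n$, and different nodes use independent randomness.

We write $m_v,x_v,\mu_v,J_v$ for the above quantities when $Z=Z_v$. At any height $n\ge1$, (1) gives $|m_v|\le\tanh(d\operatorname{artanh}\theta)<1$. Hence
$$x_v\le J_v\le x_v+C\mu_v\le Cx_v,\tag{3}$$
with constants that are uniform over $\tau\le1/10$.

Let $J_n^*$ and $\mu_n^*$ be the suprema of $J$ and $\mu$ at the root, over all $N$-point algorithms of height $n$. We say that *reconstruction is possible* if $J_n^*\not\to0$. By (3), this means that the best success probability does not tend to $1/2$. We denote by $\tau_N$ the infimum of the values of $\tau$ for which reconstruction is possible.

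A node may *attenuate* its message by replacing it, with probability $1-\lambda$, by an independent sample from its unconditional law. This preserves that law and multiplies $m_v$ by $\lambda$. Attenuation with $\lambda=\theta/\theta'$ simulates correlation $\theta$ on a tree of correlation $\theta'>\theta$. Reconstruction is therefore possible for every $\tau>\tau_N$.

### B. Loss of Divergence

A *cutset* $\Pi$ below $v$ is a set of descendants which meets every path from $v$ to a leaf exactly once. We write $|u|$ for the distance from $v$ to $u$, and set
$$\hat m=\mathbb E[\sigma_v\,|\,(Z_u)_{u\in\Pi}],\qquad L=\sum_{u\in\Pi}\theta^{|u|}m_u .$$
Let $\mathbb Q$ be the product of the laws of the messages $Z_u$, $u\in\Pi$. Let $A$ be the density of their joint law with respect to $\mathbb Q$.

**Lemma 1.** *Let $0\le\tau\le1/10$.*

1. *If the $J_u$ are finite, then $\mathbb E(\hat m-m_v)^2\le\sum_{u\in\Pi}\theta^{2|u|}J_u-J_v$.*
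2. *If $\Sigma=\sum_{u\in\Pi}x_u\le1$, then $\mathbb E_{\mathbb Q}(A-1)^2\le\Sigma^2$ and $\mathbb E_{\mathbb Q}(A\hat m-L)^2\le\Sigma^3$.*
3. *If $\Pi$ consists of all descendants at distance $K\ge1$, then $c\le A\le C$ and*
$$\mu_v\le\tfrac34\max_{u\in\Pi}\mu_u+C_0\max_{u\in\Pi}x_u^2 ,$$
*where $c$, $C$ and $C_0\ge1$ depend only on $d$ and $K$.*

*Proof.* Iterating (1) and (2) gives $\mathbb Ej(\hat m)\le\sum\theta^{2|u|}J_u$. Since $m_v=\mathbb E[\hat m|Z_v]$ and $j(y)-y^2$ is convex,
$$\mathbb Ej(\hat m)-J_v\ge\mathbb E\hat m^2-\mathbb Em_v^2=\mathbb E(\hat m-m_v)^2 .$$
This proves 1).

Given the spins on $\Pi$, the messages have density $\prod(1+\sigma_um_u)$ with respect to $\mathbb Q$. Writing $\sigma_F$ and $m_F$ for products over $F\subset\Pi$, we get
$$A=\sum_{|F|\text{ even}}\mathbb E[\sigma_F]\,m_F,\qquad A\hat m=\sum_{|F|\text{ odd}}\mathbb E[\sigma_v\sigma_F]\,m_F .\tag{4}$$
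The $m_F$ are orthogonal under $\mathbb Q$, with squared norms $\prod_{u\in F}x_u$. The two expectations in 2) are thus at most $\cosh\Sigma-1\le\Sigma^2$ and $\sinh\Sigma-\Sigma\le\Sigma^3$.

For 3), $A$ is an average of $\prod(1+\sigma_um_u)$ over spin configurations. Each product is at most $2^{|\Pi|}$, one of them is at least $1$, and each configuration has probability at least $c$. This bounds $A$. Next, (1) implies $|\hat m|\le\theta^K\sum|m_u|$. Let $\mu$ and $x$ denote the maxima of $\mu_u$ and $x_u$. Expand the fourth power, and use $A\le C$ in the mixed terms:
$$\mu_v\le\mathbb E\hat m^4\le(d\theta^4)^K\mu+C(x\sqrt\mu+x^2).$$
As $d\theta^4\le0.61$, the claim follows. ∎

**Lemma 2.** *If $0\le\tau\le1/10$, then $\limsup_nJ_n^*\le C\tau$ and $\limsup_n\mu_n^*\le C\tau^2$. In particular, $\tau_N\ge0$.*

*Proof.* By (3), $\mu_v\ge x_v^2\ge cJ_v^2$. Equations (1) and (2) then give
$$J_{n+1}^*\le(1+\tau)J_n^*(1-cJ_n^*),\qquad n\ge1,$$
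where $c$ is chosen so small that the right side is increasing on the bounded range of $J_n^*$. The fixed points of this map are at most $\tau/c$. The bound on $\mu_n^*$ follows from Lemma 1-3). ∎

## IV. Performance of High-Rate Message Passing

### A. Notation

Set
$$\kappa=\frac{\sqrt3\,\pi}{2}\approx2.7207,\qquad w(y)=\sqrt{6\pi}\,e^{y^2/6}.$$
The function $1/w$ is proportional to $\varphi^{1/3}$, and is the optimal point density for a Gaussian input [8]. We have
$$\int\frac{dy}{w(y)}=1,\qquad\varphi w^3=12\kappa,\qquad\mathbb Ew(G)^2=12\kappa,\qquad\varphi w\le\sqrt3 .\tag{5}$$

### B. Threshold in the High-Rate Regime

**Theorem 1.** *There is an absolute constant $d_0$ such that, for every fixed $d\ge d_0$,*
$$\lim_{N\to\infty}N^2\tau_N=\frac{\sqrt3\,\pi}{2}.$$
*For every $d\ge2$,*
$$\Big(1-\frac1d\Big)\kappa\le\liminf_{N\to\infty}N^2\tau_N\le\limsup_{N\to\infty}N^2\tau_N\le\kappa .$$

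The upper bound is Corollary 1 below. The lower bounds are proved in Section V.

*Remark 1.* For $d\ge d_0$, the smallest alphabet allowing reconstruction at $d\theta^2=1+\tau$ has size $(1+o(1))\sqrt{\kappa/\tau}$ as $\tau\downarrow0$. The memory needed per message is thus $\frac12\log_2(1/\tau)+\frac12\log_2\kappa+o(1)$ bits.

*Remark 2.* The upper bound is attained by rules depending only on the level. Theorem 1 therefore also holds in the model of [5]. In the notation used there, it reads $\varepsilon_c-\varepsilon(L)\sim\sqrt3\pi/(8\sqrt d\,L^2)$ for $d\ge d_0$.

### C. Determination of Relevant High-Rate Quantizers

The algorithms below work in blocks of $K$ levels. A node at level $l$ of a block rounds the normalized sum $s$ of its inputs to a grid of local mesh $w_l(s)/N$. If the inputs lie on a lattice, so does their sum, and the rounding error is smaller than Bennett's formula predicts.

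**Proposition 1.** *Let $H_1,\dots,H_K>0$. Set $H_1'=0$ and $H_l'=H_{l-1}/\sqrt d$ for $l\ge2$. Assume that for $l\ge2$ the ratio $H_l/H_l'$ is an integer, which is even if $l<K$. Let $w_l:\mathbb R\to\{H_l,2H_l,\dots\}$ have finitely many steps on each bounded interval, and satisfy $\int1/w_l<1$. Then*
$$\limsup_{N\to\infty}N^2\tau_N\le\frac1{12K}\sum_{l=1}^K\big(\mathbb Ew_l(G)^2-H_l'^2\big).$$
*When $K=1$, the bound is achieved by rules depending only on the level.*

The proof is given in Appendix A. Take $K=1$ and $w_1=H(\lfloor w/H\rfloor+1)$, and let $H\downarrow0$. By (5), we obtain the following.

**Corollary 1.** *For every $d\ge2$, $\limsup_NN^2\tau_N\le\kappa$.*

## V. Proof of Theorem 1

### A. Preliminaries

From now on, random variables are implicitly indexed by $N$. We write $X\simeq X'$ if $X$ and $X'$ can be coupled so that $N(X-X')\to0$ in probability. Define
$$D_{N,M}(X)=\inf\mathbb E\min\{N^2(X-G)^2,M\},\qquad D(X)=\sup_{M>0}\limsup_{N\to\infty}D_{N,M}(X),$$
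where the infimum is over couplings of $X$ with $G$. We call $\delta(X)=D(X)-\kappa$ the *excess* of $X$. By gluing couplings,
$$\hat X\simeq G\quad\text{implies}\quad D(X)\le\limsup N^2\,\mathbb E(X-\hat X)^2.\tag{6}$$

Pass to a subsequence along which $N^2\tau_N$ tends to its lower limit $\kappa'$, which is finite by Corollary 1. Take $\tau=\tau_N+N^{-3}$, so that reconstruction is possible. By Lemma 2, there are $y=C/N^2$ and $n_0\ge1$ such that $J_n^*\le y/2$ and $\mu_n^*\le y^2$ for all $n\ge n_0$. Set
$$\gamma=1-N^{-3},\qquad y_n=y\gamma^{n-n_0}.$$
Since $J_n^*\not\to0$, there is a first $n_1>n_0$ such that $J_{n_1}^*>y_{n_1}$. Necessarily $n_1-n_0\ge N^3/2$. By induction, Lemma 1-3) gives $\mu_n^*\le20C_0y_n^2$ for $n_0\le n\le n_1$.

Fix an algorithm of height $n_1$ whose root $o$ satisfies $J_o>y_{n_1}$. We only use nodes within distance $O(\log N)$ of $o$. For such a node $u$, of height $n$, define
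$$X_u=m_u/\sqrt{y_n},\qquad\Delta_u=1-J_u/y_n .$$
Then $\Delta_o<0$, whereas $\Delta_u\ge0$ and $\mathbb EX_u^2\le1$ for $u\ne o$. The variable $X_u$ takes at most $N$ values, and by (3),
$$\mathbb EX_u=0,\qquad\mathbb EX_u^2=1-\Delta_u+O(N^{-2}),\qquad\mathbb EX_u^4\le C.\tag{7}$$

Let $a=\theta/\sqrt\gamma$ and $\tau'=da^2-1$, so that $N^2\tau'\to\kappa'$. Consider a node $v$ of height $n$ and a cutset $\Pi$ below it, with depth $O(\log N)$ and $O(\log^3N)$ elements. Put $\hat X=\hat m/\sqrt{y_n}$. Lemma 1-1) reads
$$\mathbb E(\hat X-X_v)^2\le\sum_{u\in\Pi}a^{2|u|}(1-\Delta_u)-1+\Delta_v .\tag{8}$$
We also have
$$\hat X\simeq\sum_{u\in\Pi}a^{|u|}X_u,\quad\text{with independent summands.}\tag{9}$$
Indeed, the right side has the law of $L/\sqrt{y_n}$ under $\mathbb Q$, and has bounded variance. In Lemma 1-2), $\Sigma=O(y_n\log^3N)$ with $y_n=O(N^{-2})$. So $\mathbb Q$ is within total variation $o(1)$ of the true law. Moreover,
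$$\hat m-L=\frac{(A\hat m-L)+L(1-A)}{A}$$
is of order at most $\sqrt{y_n}\,N^{-2}\log^5N$ in probability. This proves (9).

When $\Pi$ is the set of children $v1,\dots,vd$ of $v$, (8) gives
$$0\le\mathbb E(\hat X-X_v)^2\le\tau'+\Delta_v-\frac1d\sum_i\Delta_{vi}.\tag{10}$$
Consequently, $N^2\Delta_u$ is bounded for each node $u$ whose position relative to $o$ is fixed. By a diagonal extraction, we may assume that $N^2\Delta_u\to\eta_u$ for all such nodes. Note that $\eta_o\le0$.

### B. Study of a Single Message

**Lemma 3.** *For any sequence of nodes $v$ such that $\Delta_v\to0$, we have $X_v\Rightarrow G$.*

*Proof.* Fix $k$, and let $\Pi$ consist of the descendants at distance $k$. By (8), $\mathbb E(\hat X-X_v)^2\to0$ and $\Delta_u\to0$ for every $u\in\Pi$. By (7) and the Berry–Esseen inequality, the sum in (9) is within Kolmogorov distance $Cd^{-k/2}+o(1)$ of $G$. Let $k\to\infty$. ∎

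We need a comparison with $G$ at the much finer scale $1/N$. To obtain it, we undo the quantizers along a thin subtree of logarithmic depth. This subtree plays the role of the growing window of [10].

**Lemma 4.** *For each fixed node $v$, we have $D(X_v)\le\eta_v+\kappa'd/(d-1)$.*

*Proof.* Fix $k_0\ge10$, and let $b_k=\max\{1,\lfloor(k/k_0)^2\rfloor\}$. Then $b_k\le2b_{k-1}$. Let $k_N=\lceil10\log N\rceil$ and $T_0=\{v\}$. For $1\le k<k_N$, let $T_k$ consist of the $b_k$ children of nodes of $T_{k-1}$ with the smallest values of $\Delta$. Let $T_{k_N}=\emptyset$.

The children of selected nodes which are not themselves selected form a cutset $\Pi$, with $O(\log^3N)$ elements. At depth $k\le k_N$ it has at least $db_{k-1}-b_k$ elements, which exceeds $ck^2$ for large $k$. Here and below, constants may depend on $k_0$.

By (10) and induction, the average of $\Delta$ over the children of $T_{k-1}$ is at most $\Delta_v+k\tau'$. These values are nonnegative, so $\max_{u\in\Pi}\Delta_u=O(N^{-2}\log^3N)$. By Lemma 3, $X_u\Rightarrow G$ uniformly over $u\in\Pi$.

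Let $Y$ be the sum in (9). Its terms of depth larger than a fixed $k$ have total variance at most $b_kd^{-k}+o(1)$, and its other terms converge to independent Gaussian variables. Hence $\psi_Y(t)\to e^{-t^2/2}$ for each $t$.

If $1\le|t|\le N^2$, there is $k<k_N$ such that $1\le a^k|t|\le\sqrt d$, and this $k$ is at least $c\log|t|-1$. For large $N$, every element $u\in\Pi$ at depth $k$ satisfies $|\psi_{X_u}(a^kt)|\le0.7$. Therefore
$$|\psi_Y(t)|\le Ce^{-c\log^2|t|},\qquad1\le|t|\le N^2 .$$
By dominated convergence, the characteristic function of $Y+\xi/N^2$ tends to $e^{-t^2/2}$ in $L^1$. Its density thus tends to $\varphi$ pointwise, and hence in $L^1$. This shows that $Y\simeq G$, so $\hat X\simeq G$.

Finally, $\sum_{u\in\Pi} d^{-|u|}=1$ and $\sum_{u\in\Pi} d^{-|u|}|u|=\sum_{k<k_N}b_kd^{-k}$. Thus (8) gives
$$\mathbb E(\hat X-X_v)^2\le\Delta_v+(1+o(1))\,\tau'\sum_{k\ge0}b_kd^{-k}.$$
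Apply (6), and let $k_0\to\infty$. ∎

### C. Study of a Sum of Messages

The next lemma states that a nearly optimal quantizer of $G$ cannot have its output concentrated on a coarse lattice. Its proof is given in Appendix B.

**Lemma 5.** *There is an absolute constant $C_1$ with the following property. Let $X$ take at most $N$ values, with $D(X)<\infty$. Then $\delta(X)\ge0$. Moreover, for every fixed $\Omega>0$, uniformly over $|t|\le\Omega N$,*
$$|\psi_X(t)|\le e^{-t^2/2}+\Big(C_1\sqrt{\delta(X)}\,\frac{|t|}N\Big)^{1/4}+o(1).$$

This limits what can be saved by quantizing a sum of such variables rather than a Gaussian variable. The following lemma is proved in Appendix C.

**Lemma 6.** *There is an absolute constant $C_2$ with the following property. Let $d\ge42$. Let $X_1,\dots,X_d$ be independent, each with at most $N$ values, second moment at most $1$, and finite excess. If $\hat X\simeq d^{-1/2}\sum X_i$, then every finite-valued $X$ defined jointly with $\hat X$ satisfies*
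$$D(X)\le\limsup N^2\,\mathbb E(X-\hat X)^2+\frac{C_2}d\cdot\frac1d\sum_{i=1}^d\delta(X_i).$$

### D. End of the Proof

For each fixed node $v$, set $r_v=\delta(X_v)-\eta_v$. By Lemma 4,
$$r_v\le\frac d{d-1}\kappa'-\kappa.\tag{11}$$
By Lemma 5, $r_o\ge0$. This already gives $\kappa'\ge(1-1/d)\kappa$ for every $d\ge2$.

Now let $d\ge d_0=\max\{42,C_2\}$, and take for $\Pi$ the children of $v$. Since $a-d^{-1/2}=O(N^{-2})$, relation (9) allows us to apply Lemma 6. With (10), we get
$$\kappa+\delta(X_v)\le\kappa'+\eta_v-\frac1d\sum_i\eta_{vi}+\frac1d\sum_i\delta(X_{vi}).$$
Equivalently,
$$\frac1d\sum_ir_{vi}\ge r_v+\kappa-\kappa'.$$
The average of $r$ over the nodes at distance $k$ from $o$ is thus at least $k(\kappa-\kappa')$. By (11), it is bounded above uniformly in $k$. Hence $\kappa'\ge\kappa$, and Theorem 1 follows from Corollary 1. ∎

## VI. Illustration: Case of Degrees Two and Four

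We now show that the exact formula does not extend to all degrees. For $\alpha,\beta>0$, let
$$g_{\alpha,\beta}(s)=2^{\lceil(|s|-\alpha)_+/\beta\rceil}.$$
Then
$$\int\frac{ds}{g_{\alpha,\beta}(s)}=2(\alpha+\beta),\qquad\mathbb Eg_{\alpha,\beta}(G)^2=1+3\sum_{k\ge0}4^k\,\mathbb P(|G|>\alpha+k\beta).$$
We use the two functions in the following table.

| Function | $(\alpha,\beta)$ | $\int1/g$ | Upper bound on $\mathbb Eg(G)^2$ |
|---|---|---|---|
| $g_1$ | $(2,\ 0.7)$ | $5.4$ | $1.262$ |
| $g_2$ | $(1,\ 0.9)$ | $3.8$ | $2.932$ |

**Proposition 2.** *We have $\limsup N^2\tau_N<2.46$ for $d=4$, and $\limsup N^2\tau_N<2.71$ for $d=2$. Both bounds are smaller than $\kappa$.*

*Proof.* Let $H>5.4$. For $d=4$, apply Proposition 1 with $H_l=H$ and $w_l=Hg_1$. Letting $K\to\infty$ and $H\downarrow5.4$ gives the bound
$$\frac{5.4^2}{12}\Big(1.262-\frac14\Big)<2.46 .$$
For $d=2$, take $K=2$, $H_1=H$, $H_2=H/\sqrt2>3.8$ and $w_l=H_lg_l$. Letting $H\downarrow5.4$ gives
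$$\frac{5.4^2}{24}\Big(1.262+\frac{2.932-1}2\Big)<2.71 .\qquad∎$$

The rules used here depend on the position of the node within its block.

## VII. Conclusion

We have determined the exact asymptotic cost of finite messages for reconstruction on regular trees of large fixed degree. The threshold is $d\theta^2=1+(\sqrt3\pi/2+o(1))N^{-2}$, and it is attained by scalar quantizers with the Panter–Dite point density. For every degree, this formula is correct within a factor $1-1/d$.

We have not computed the least admissible $d_0$, although Section VI shows that it exceeds $4$. For small degrees, the value of the limit and its existence remain open.

## Appendix A: Proof of Proposition 1

We may assume that the stated bound is finite. For a large $k_0$ and all $k\ge k_0$, redefine $w_l(s)=8^kH_l$ on $4^k<|s|\le4^{k+1}$. This preserves $\int1/w_l<1$ and changes the bound arbitrarily little. We may thus assume that $w_l(s)\le C(1+|s|^{3/2})$, and that $w_l$ has $O(\log N)$ steps in $[-N^2,N^2]$.

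Let $\Lambda$ be the stated bound. Fix $\Lambda'>\Lambda$ and take $\tau=\Lambda'/N^2$. Constants may depend on all these choices.

*Construction of a block.* Suppose that the $d^K$ messages at the base of a block have identically distributed posterior means, with $0<x\le N^{-3}$ and $\mu\le20C_0x^2$. Give each base node $u$ the label $V_u=m_u/\sqrt x$, and let $S=d^{-K/2}\sum V_u$.

A node $u$ at level $l$ of the block computes $s_u=d^{-1/2}\sum_iV_{ui}$ and rounds it, using a random anchor $c_u$ as in subtractive dithering [11]. Anchors are taken modulo a common multiple of the meshes in use.

- If $l=1$, the anchor is uniform.
- If $l\ge2$, then $s_u$ belongs to a coset of $(H_l'/N)\mathbb Z$ determined by the anchors of the children. The anchor is chosen uniformly among the midpoints of this coset, with fresh randomness.

If $|s_u|\le N^2$, the label $V_u$ is the point of $c_u+(w_l(s_u)/N)\mathbb Z$ nearest to $s_u$. When $l\ge2$ and $w_l(s_u)/H_l'$ is odd, this grid is first shifted by $H_l'/(2N)$; this can only occur for $l=K$. If $|s_u|>N^2$, the label is the point of $c_u+(H_l/N)\mathbb Z$ nearest to zero.

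For $l<K$, all labels of $u$ lie in $c_u+(H_l/N)\mathbb Z$, as the next level requires. For given anchors, the number of labels is at most $N\int1/w_l+O(\log N)$, which is at most $N$ for large $N$.

*Rounding errors.* We have $|V_u|\le C(1+|s_u|)$, so all the $s_u$ have bounded fourth moments. The errors on $\{|s_u|>N^2\}$ therefore have $L^2$ norm $O(N^{-2})$.

Order the nodes from the bottom up, and condition on the base messages and on the earlier anchors. On $\{|s_u|\le N^2\}$, the error $V_u-s_u$ is uniform on a symmetric interval if $l=1$, and on a symmetric arithmetic progression otherwise. It is centered, with variance $(w_l(s_u)^2-H_l'^2)/(12N^2)$. These errors are thus orthogonal.

Let $V$ be the top label. Then $V-S=\sum_ud^{-|u|/2}(V_u-s_u)$, where the sum is over the nodes above the base. Writing $l$ for the level of $u$, we get
$$N^2\,\mathbb E(V-S)^2\le\frac1{12}\sum_ud^{-|u|}\big(\mathbb Ew_l(s_u)^2-H_l'^2\big)+O(1/N).\tag{12}$$
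The right side is bounded. We fix values of the anchors for which the left side does not exceed its average, and use them in all blocks of the same height.

*Effect of a block.* Let $\Pi$ be the base, and let $\hat X=\hat m/\sqrt{(1+\tau)^Kx}$. By (4), $\|A-1\|_{L^4(\mathbb Q)}\le Cx$. Together with Lemma 1-2) and the bounds $c\le A\le C$, this yields
$$\|\hat X-S\|_2=O(N^{-3}),\qquad\mathbb ES^2=1+O(N^{-3}).$$
The top posterior mean is $m'=\mathbb E[\hat m|V]$. Since conditional expectation minimizes the mean square error, its second moment $x'$ satisfies
$$1-\mathbb E(V-S)^2-O(N^{-3})\le\frac{x'}{(1+\tau)^Kx}\le1+O(N^{-3}).\tag{13}$$
In particular, $x'/x=1+O(N^{-2})$ and $\|m'/\sqrt{x'}-S\|_2=O(1/N)$. By Lemma 1-3), the fourth moment of $m'$ is at most $16C_0x^2\le20C_0x'^2$.

If $x'>N^{-3}$, we attenuate the top message so that its second moment equals $N^{-3}$. This does not change the law of the normalized posterior mean. The assumptions made on the base now hold for the next block. They hold at the leaves if these send their spins, attenuated so that $m=\pm N^{-3/2}$.

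*Iteration.* Let $\psi_b$ be the characteristic function of the normalized posterior mean after $b$ blocks. The estimates above give, uniformly in $b$,
$$\psi_{b+1}(t)=\psi_b(d^{-K/2}t)^{d^K}+O\big((1+|t|)/N\big).$$
Iterate this relation a fixed large number of times, and apply the central limit theorem with bounded fourth moments. It follows that $\psi_b(t)\to e^{-t^2/2}$ when both $b$ and $N$ tend to infinity.

In this limit, each $s_u\Rightarrow G$. Since $w_l^2\le C(1+|s|^3)$, uniform integrability shows that the right side of (12) tends to $K\Lambda$. As $\Lambda'>\Lambda$, (13) gives $x'\ge x$ whenever $b$ and $N$ are large enough. For each large $N$, the second moment is thus positive and eventually nondecreasing in $b$. Reconstruction is therefore possible. ∎

## Appendix B: Proof of Lemma 5

Write $D=D(X)$ and $\delta=\delta(X)$. A diagonal argument provides $M_N\to\infty$, with $M_N\le\log N$, and couplings such that $U=N(G-X)$ satisfies
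$$\limsup\mathbb E\min\{U^2,M_N\}\le D.\tag{14}$$
In particular, $U$ is tight, $X\Rightarrow G$, and the event $\mathcal E=\{U^2\le M_N,\ |X|\le\log N\}$ has probability tending to one.

*Shape of the cells.* Let $c_k$ be the atoms of $X$ in $[-\log N,\log N]$. Put $\varphi_k=\varphi(c_k)$, $w_k=w(c_k)$, and
$$g_k(u)=\mathbb P(X=c_k\,|\,G=c_k+u/N)\,\mathbf 1\{u^2\le M_N\},\qquad I_k(u)=\mathbf 1\{|u|\le w_k/2\}.$$
Uniformly in $k$ and $u$,
$$\mathbb P(X=c_k,\ U\in du,\ \mathcal E)=(1+o(1))\,N^{-1}\varphi_k\,g_k(u)\,du.\tag{15}$$
Consider
$$R_N=\frac1N\sum_k\varphi_k\int\Big(u^2-\frac{w_k^2}4\Big)\big(g_k(u)-I_k(u)\big)\,du .$$
The integrand is nonnegative, since $0\le g_k\le1$. We bound three contributions separately.

- By (14) and (15), the terms $u^2g_k$ contribute at most $D+o(1)$.
- By (15), Fatou's lemma and (5), the terms $-w_k^2g_k/4$ contribute at most $-3\kappa+o(1)$.
- The terms involving $I_k$ contribute $N^{-1}\sum\varphi_kw_k^3/6\le2\kappa$, because there are at most $N$ atoms.

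Thus $0\le R_N\le\delta+o(1)$, which proves that $\delta\ge0$.

Let $a_k=\int|g_k-I_k|$. We have $|u^2-w_k^2/4|\ge\frac{w_k}2\big||u|-\frac{w_k}2\big|$, and the set where $\big||u|-\frac{w_k}2\big|\le r$ has measure at most $4r$. The $k$th integral in $R_N$ is therefore at least $w_ka_k^2/16$. By the Cauchy–Schwarz inequality and (5),
$$\frac1N\sum_k\varphi_kw_ka_k\le6\sqrt\delta+o(1).\tag{16}$$

*Characteristic function.* By compactness and symmetry, it suffices to treat sequences $t=t_N\ge0$ such that $t/N\to\omega$. First, (14) gives
$$|\psi_X(t)-e^{-t^2/2}|\le\mathbb E\min\{t|U|/N,\,2\}\le\omega\sqrt{\kappa+\delta}+o(1).\tag{17}$$
This settles the case $\omega=0$.

Assume now that $\omega>0$. Let $z(y)=\omega w(y)/2$ and $0<\epsilon\le1$. We claim that
$$\mathbb P\big(|z(G)-k\pi|\le\epsilon\text{ for some integer }k\ge1\big)\le C\sqrt\epsilon .$$
Indeed, $\log z(G)$ is a translate of $G^2/6$, whose density is at most $Cs^{-1/2}e^{-3s}$ for $s>0$. The interval $[\log(k\pi-\epsilon),\log(k\pi+\epsilon)]$ has length at most $C\epsilon/k$. The union of these intervals therefore meets each unit interval in a set of measure at most $C\epsilon$, and the claim follows by integration.

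We can thus choose a continuous, compactly supported function $\chi:\mathbb R\to[0,1]$ which vanishes wherever $z$ is within $\epsilon/2$ of a positive multiple of $\pi$, and which satisfies $\mathbb E[1-\chi(G)]\le C\sqrt\epsilon$. Define
$$\beta=\frac{\chi\,z}{\sin z},\qquad F(y,u)=e^{ity}\big(\chi(y)-\beta(y)e^{i\omega u}\big).$$
The function $\beta$ is continuous with compact support. The function $F$ is bounded, and satisfies
$$|F(y,u)|\le\frac{C(1+\omega)w(y)}\epsilon,\qquad\int F(c_k,u)I_k(u)\,du=0 .$$
By (15) and (16),
$$|\mathbb EF(X,U)|\le C(1+\omega)\sqrt\delta/\epsilon+o(1).$$
On the other hand, the tightness of $U$ and the Riemann–Lebesgue lemma give
$$\mathbb E\big[\beta(X)e^{itX+i\omega U}\big]=\mathbb E\big[\beta(G)e^{itG}\big]+o(1)=o(1).$$
Hence $\rho=\limsup|\psi_X(t)|$ is at most $C\sqrt\epsilon+C(1+\omega)\sqrt\delta/\epsilon$. Optimizing in $\epsilon$, we get
$$\rho\le C\big((1+\omega)\sqrt\delta\big)^{1/3}.\tag{18}$$

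It remains to deduce that $\rho\le C(\omega\sqrt\delta)^{1/4}$. This is trivial if $\omega\sqrt\delta\ge1$. Otherwise, it follows from (17) if $\delta\ge1$, and from (18) if $\omega\ge1$. If both $\omega$ and $\delta$ are smaller than $1$, take the geometric mean of the bounds (17) and (18), with weights $1/4$ and $3/4$. ∎

## Appendix C: Proof of Lemma 6

Let $S=d^{-1/2}\sum X_i$, and let $\bar\delta$ be the average excess of the $X_i$.

*Duality.* Fix $M$, and let $c_M(x,s)=\min\{N^2(x-s)^2,M\}$. By Kantorovich duality [12, Theorem 1.3], $D_{N,M}(X)$ is the supremum of $\mathbb Ef(G)-\mathbb E\ell(X)$ over bounded functions such that $f(s)-\ell(x)\le c_M(x,s)$. Choose a pair within $1/N$ of the supremum. We may assume that $\min\ell=0$ and $f(s)=\min_x\{\ell(x)+c_M(x,s)\}$, where $x$ ranges over the atoms of $X$. Then
$$0\le f\le M,\qquad f(s)-N^2s^2\ \text{is concave}.\tag{19}$$
Since $\hat X\simeq S$, we have $\mathbb Ef(S)-\mathbb E\ell(X)\le N^2\mathbb E(X-\hat X)^2+o(1)$. It is therefore enough to prove that
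$$\limsup\big(\mathbb Ef(G)-\mathbb Ef(S)\big)\le C\bar\delta/d.\tag{20}$$

*Truncation.* Fix $\delta>2\bar\delta$, and put $h=C_1\sqrt\delta/N$. As excesses are nonnegative, the set $I=\{i:\delta(X_i)\le\delta\}$ has at least $d/2$ elements. We use a small parameter $\epsilon$ and a large parameter $R$. Limits are taken in the order $N\to\infty$, $R\to\infty$, $\epsilon\to0$.

Choose independent couplings $(X_i,G_i)$ as in (14). Let $X_i'=X_i$ if $N|X_i-G_i|\le R$, and $X_i'=G_i$ otherwise. Then $\mathbb EX_i'^2\le2$ and
$$\mathbb P(X_i'\ne X_i)\le D(X_i)/R^2+o(1).\tag{21}$$
Write $\psi_i=\psi_{X_i'}$ and $\lambda_0=\sqrt{12(\kappa+\delta)}/R$. By Lemma 5, for $i\in I$ and large $N$,
$$|\psi_i(t)|\le e^{-t^2/2}+|ht|^{1/4}+\lambda_0^2/4,\qquad|t|\le1/h.\tag{22}$$

*Large values.* We claim that, for $i\in I$ and large $R$ and $N$,
$$\int_{|t|\le1/h}|\psi_i(t)|^{11}\,dt\le C.\tag{23}$$
We use the large-values argument of Halász and Montgomery [13]. Let $\lambda_0\le\lambda\le1$. Let $E$ be a set on which $|\psi_i|\ge\lambda$, contained in an interval of length $(\lambda^2/4)^4/h$. For a suitable function $\vartheta$ of modulus one,
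$$\lambda^2|E|^2\le\Big|\mathbb E\int_E\vartheta(t)e^{itX_i'}dt\Big|^2\le\iint_{E\times E}|\psi_i(t-t')|\,dt\,dt'\le\sqrt{2\pi}\,|E|+\frac{\lambda^2}2|E|^2,$$
by the Cauchy–Schwarz inequality and (22). Hence $|E|\le C\lambda^{-2}$. Covering $[-1/h,1/h]$ by such intervals, we find that $|\psi_i|\ge\lambda$ on a subset of measure at most $C\lambda^{-10}$. The region where $|\psi_i|\ge\lambda_0$ thus contributes at most $C$ to (23).

For the remaining region, recall that $X_i'$ is within $R/N$ of a Gaussian variable. Adding an independent uniform variable on $[0,h]$ therefore gives a density bounded by $1+2R/(Nh)$. By Plancherel's identity,
$$\int_{|t|\le1/h}|\psi_i|^2\le C\Big(1+\frac R{Nh}\Big).$$
The remaining region contributes at most $\lambda_0^9$ times this bound. Since $Nh$ is fixed, this tends to zero as $R\to\infty$, which proves (23).

*Smoothing.* Let $T=\sqrt d/(16h)$, $S'=d^{-1/2}\sum X_i'$ and $Y=S'+\xi/T$. As $\xi$ is centered, (19) and Jensen's inequality give
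$$\mathbb Ef(Y)\le\mathbb Ef(S')+N^2\,\mathbb E\xi^2/T^2\le\mathbb Ef(S')+C\delta/d.\tag{24}$$
Let $\chi:\mathbb R\to[0,1]$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Split the density of $Y$ as $p_0+p_1$, where $p_0$ has Fourier transform $\chi(t/(\epsilon N))\,\psi_Y(t)$.

*Low frequencies.* We have $\int fp_0=\mathbb Ef_\epsilon(Y)$, where $f_\epsilon$ is the convolution of $f$ with the kernel whose transform is $\chi(t/(\epsilon N))$. This function is $CM\epsilon N$-Lipschitz. The kernels form an approximate identity as $N\to\infty$, so $\mathbb Ef_\epsilon(G)-\mathbb Ef(G)\to0$.

By (14), the upper limit of $N\,\mathbb E|Y-d^{-1/2}\sum G_i|$ is bounded by a constant $B$ independent of $R$ and $\epsilon$. Therefore
$$\Big|\int fp_0-\mathbb Ef(G)\Big|\le CMB\epsilon+o(1).\tag{25}$$

*High frequencies.* Write $p_1=q''$, where $q$ has Fourier transform
$$\hat q(t)=-b(t)\prod_{i=1}^d\psi_i(t/\sqrt d),\qquad b(t)=\frac{\big(1-\chi(t/(\epsilon N))\big)\,\psi_\xi(t/T)}{t^2}.$$
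The function $b$ is supported in $\epsilon N\le|t|\le T$. For large $N$, $|b|+|b'|+|b''|\le2/t^2$.

Put $u=t/\sqrt d$. On the support of $b$, $|hu|$ lies between $C_1\epsilon\sqrt{\delta/d}$ and $1/16$. For large $R$ and $N$, (22) therefore gives
$$|\psi_i(u)|\le\tfrac32|hu|^{1/4}\le\tfrac34,\qquad i\in I.$$
The product in $\hat q$ and its first two derivatives are sums of at most $d^2$ terms. Since $\mathbb EX_i'^2\le2$, each term is bounded by $2\prod_{i\in I'}|\psi_i(u)|$ for some $I'\subset I$ with $|I'|\ge d/2-2\ge19$. We treat the factors in three groups.

- The product of eight of them is at most $C(hu)^2=Ch^2t^2/d$, which cancels the factor $1/t^2$.
- The product of eleven others is integrated using Hölder's inequality and (23).
- Each remaining factor is at most $3/4$.

We obtain
$$\sup_s\,(1+s^2)|q(s)|\le\int\big(|\hat q|+|\hat q''|\big)\le Cd^2(3/4)^{d/2}h^2\le Ch^2/d .$$

Let $\nu(s)=1/(1+s^2)$. By (19), $f''$ is a measure bounded above by $2N^2ds$, so that $|f''|\le4N^2ds-f''$. Integrating by parts gives
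$$\int\nu\,|f''|\le4\pi N^2-\int f\nu''\le4\pi N^2+CM .$$
There are no boundary terms, because (19) makes $f$ bounded and Lipschitz. The same holds when we integrate $fq''$ by parts, since $q$, $q'$ and $q''$ are $O(\nu)$. Hence
$$\Big|\int fp_1\Big|=\Big|\int q\,f''\Big|\le CN^2h^2/d+o(1)\le C\delta/d+o(1).\tag{26}$$

Combining (21), (24), (25) and (26), we get
$$\limsup\big(\mathbb Ef(G)-\mathbb Ef(S)\big)\le\frac{C\delta}d+CMB\epsilon+\frac M{R^2}\sum_iD(X_i).$$
Letting $R\to\infty$, $\epsilon\to0$ and $\delta\downarrow2\bar\delta$ proves (20). ∎
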